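\documentclass[11pt,centertags,reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\QM}{\langle M\rangle}
\newcommand{\SF}{\mathcal S^2_{\F}}
\newcommand{\MF}{\mathcal M^2_{\F}}
\newcommand{\MH}{\mathcal M^2_{\cH}}
\newcommand{\LF}{\mathcal L^2_{\F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[BSDEs under partial information: a short proof]
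{A short proof of existence and uniqueness for BSDEs under partial information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ceci, Cretarola and
Russo: a Lipschitz BSDE driven by a square-integrable c\`adl\`ag martingale,
whose bracket has a deterministic modulus of continuity, has a unique solution
under partial information. We iterate on the driver process alone, and one
estimate on the intervals $(t,T]$ makes the iteration a contraction on the
whole time horizon. An example shows that a continuous and bounded bracket
would not suffice. The F\"ollmer--Schweizer decomposition under partial
information follows as an application.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The purpose of this note is to simplify the proof that backward stochastic
differential equations (BSDEs) under partial information are well posed.

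Partial information is modelled by two filtrations. The data are adapted to the
larger one, $\bF$, whereas an agent, for instance a trader who sees the market
with a delay, must base her decisions on the smaller one, $\bH$. Given a
square-integrable $\bF$-martingale $M$, one is led to the equation
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T f(s,Y_{s-},Z_s)\ud\QM_s-\int_t^T Z_s\ud M_s-(O_T-O_t),
\quad 0\le t\le T,
\end{equation}
in which $Z$ has to be $\bH$-predictable, and the martingale $O$ is orthogonal
only to the integrals of $\bH$-predictable processes against $M$.

Under full information, the Brownian theory of Pardoux and Peng~\cite{pp90} was
extended to general martingales in~\cite{ekh97,bdm02,pps18}, among other works.
Under partial information, Ceci, Cretarola and Russo treated the case
$f\equiv0$ in~\cite{ccr1}. In \cite[Theorem~2.12]{ccr2} they proved existence
and uniqueness when $f$ is Lipschitz and $\QM$ has a deterministic modulus of
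continuity. Their proof, adapted from Briand, Delyon and M\'emin~\cite{bdm02},
iterates on triplets $(Y,Z,O)$. It estimates all three components on each
interval of a partition, in terms of the previous iterate and of the value of
$Y$ at the right endpoint, and then assembles these local bounds in a weighted
sum.

Theorem~\ref{th:main} below is the same statement, under the same hypotheses.
Our unknown is the single process $g=f(\cdot,Y_-,Z)$. Given $g$, one obtains $Y$
from a conditional expectation and $Z$ from the Riesz representation theorem.
When $g$ is changed by $h$, the changes of both $Y$ and $Z$ after time $t$ are
controlled by the one random variable $\int_t^T|h_s|\ud\QM_s$. This gives a
contraction directly on $[0,T]$. No partition, no intermediate terminal values
and no estimate of $O$ are needed, nor do we use It\^o's formula or any result
on BSDEs.

The ingredients have well-known sources. The construction of $Z$ is the
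orthogonal projection of~\cite{ccr1}. Iterating on the drift alone is the idea
of Liang, Lyons and Qian~\cite{llq11}, and Cheridito and Nam~\cite{cn17} iterate
on a single random variable. Lipschitz conditions over the intervals $[t,T]$
appear in \cite{llq11,cn17} and in Klimsiak and Rzymowski~\cite{kr21}. The
results of these three papers for arbitrary horizon and Lipschitz constant
concern drivers integrated against $\mathrm dt$, while $\mathrm d\QM$ may be
random and singular. The exponentially weighted supremum norm is the device of
Bielecki~\cite{b56}. What we add is to apply this weight to the $L^2$-norms of
the tails of the driver, which reduces the theorem to
Proposition~\ref{prop:tail} and one splitting of an integral.

Section~\ref{sec:bsde} contains the setting and the proof. It closes with an
example, not needed for the proof, which explains why the usual
full-information argument does not apply. Section~\ref{sec:fs} gives the
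financial application.

\section{Backward stochastic differential equations under partial information}
\label{sec:bsde}

\noindent
Let $T\in(0,\infty)$. On a probability space $(\Omega,\F,\bP)$ we are given
filtrations $\bF=(\F_t)_{0\le t\le T}$ and $\bH=(\cH_t)_{0\le t\le T}$ that
satisfy the usual conditions, with $\cH_t\subseteq\F_t$ and $\F_T=\F$.
Martingales are taken c\`adl\`ag, and $\int_t^u$ means $\int_{(t,u]}$. The
equation is specified by:
\begin{itemize}
\item a real square-integrable $\bF$-martingale $M$, with $\bF$-predictable
bracket $\QM$;
\item a real random variable $\xi\in L^2:=L^2(\Omega,\F_T,\bP)$;
\item a driver $f:\Omega\times[0,T]\times\R^2\to\R$ such that $f(\cdot,y,z)$ is
an $\bF$-predictable process for each $(y,z)$.
\end{itemize}

\begin{ass}\label{ass:driver}
{\rm(i)} There is a constant $K\ge0$ such that, for $(\bP\otimes\QM)$-almost
every $(\omega,t)$,\footnote{As in the proofs of~\cite{ccr2}, the null set does
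not depend on $y,z,y',z'$. This is the only possible reading: for $M$ a Brownian
motion, $\xi=0$ and $f=\I_{\{y=T-t\}}$, both $Y_t=0$ and $Y_t=T-t$ solve
\eqref{eq:bsde} with $Z=O=0$.}
\[
|f(\omega,t,y,z)-f(\omega,t,y',z')|\le K(|y-y'|+|z-z'|)
\quad\text{for all } y,z,y',z'\in\R.
\]
{\rm(ii)} $\E\int_0^T|f(t,0,0)|^2\ud\QM_t<\infty$.
\end{ass}

\noindent
For an $\bF$-predictable process $h$ and $t\in[0,T]$, put
\[
\|h\|_t:=\Big(\E\int_t^T|h_s|^2\ud\QM_s\Big)^{1/2}.
\]
We work with the following spaces:
\begin{itemize}
\item $\SF$: c\`adl\`ag $\bF$-adapted processes $Y$ with $\sup_t|Y_t|\in L^2$;
\item $\MF$ and $\MH\subseteq\MF$: the Hilbert spaces of $\bF$-predictable,
respectively $\bH$-predictable, processes with finite norm $\|\cdot\|_0$;
\item $\LF$: square-integrable $\bF$-martingales null at $0$.
\end{itemize}
Equality means indistinguishability in $\SF$ and $\LF$, and equality
$(\bP\otimes\QM)$-a.e.\ in $\MF$ and $\MH$. If $U,V$ are $\bF$-predictable, then
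$f(\cdot,U,V)$ is a.e.\ equal to an $\bF$-predictable process: approximate $U,V$
by countably valued predictable processes and use (i).

\begin{definition}\label{def:sol}
A triplet $(Y,Z,O)\in\SF\times\MH\times\LF$ is a \emph{solution under partial
information} of \eqref{eq:bsde} if it satisfies that equation and $O$ is
\emph{weakly orthogonal} to $M$, that is,
\[
\E\Big[O_T\int_0^T\varphi_s\ud M_s\Big]=0\quad\text{for all }\varphi\in\MH.
\]
\end{definition}

We use two facts from martingale theory, see e.g.~\cite{protter}. The first is
Doob's inequality $\|\sup_t|\E[X|\F_t]|\,\|_{L^2}\le2\|X\|_{L^2}$. The second is
the isometry: for $\varphi\in\MF$, the integral $\int\varphi\ud M$ belongs to
$\LF$ and $\|\int_0^T\varphi_s\ud M_s\|_{L^2}=\|\varphi\|_0$.

\subsection{Existence and uniqueness}

The hypothesis on the bracket is that of~\cite{ccr2}.

\begin{ass}\label{ass:bracket}
For some deterministic $\rho:\R_+\to\R_+$ with $\rho(0^+)=0$ we have, almost
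surely, $\QM_u-\QM_t\le\rho(u-t)$ for all $0\le t\le u\le T$.
\end{ass}

\noindent
Since $\QM$ is nondecreasing, we may replace $\rho(r)$ by $\inf_{[r,T]}\rho$ and
so take $\rho$ nondecreasing on $[0,T]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big\|\int_t^u|h_s|\ud\QM_s\Big\|_{L^2}\le\sqrt{\rho(u-t)}\,\|h\|_t,
\qquad h\in\MF,\quad 0\le t\le u\le T.
\end{equation}
We first solve the equation when the driver is a given process.

\begin{lemma}\label{lem:frozen}
Suppose that $\QM_T$ is bounded. For each $g\in\MF$, equation \eqref{eq:bsde}
with $g_s$ in place of $f(s,Y_{s-},Z_s)$ has exactly one solution
$(Y^g,Z^g,O^g)$. With $\eta:=\xi+\int_0^Tg_s\ud\QM_s$, it satisfies
\begin{gather}
Y^g_t=\E\Big[\xi+\int_t^Tg_s\ud\QM_s\,\Big|\,\F_t\Big],\label{eq:Y}\\
\E\int_0^TZ^g_s\varphi_s\ud\QM_s=\E\Big[\eta\int_0^T\varphi_s\ud M_s\Big]
\quad\text{for all }\varphi\in\MH.\label{eq:Z}
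\end{gather}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\int_0^T|g_s|\ud\QM_s\in L^2$. Let $N_t:=\E[\eta|\F_t]$.
The equation says that $Y_T=\xi$ and that $Y+\int_0^\cdot g\ud\QM$ equals the
martingale $Y_0+\int_0^\cdot Z\ud M+O$. This martingale then ends at $\eta$, so
the equation is equivalent to
\[
Y_t=N_t-\int_0^tg_s\ud\QM_s,\qquad O_t=N_t-N_0-\int_0^tZ_s\ud M_s.
\]
The first formula is \eqref{eq:Y}, and defines $Y\in\SF$ by Doob's inequality.
The second defines $O\in\LF$ for any $Z\in\MH$, and by the isometry this $O$ is
weakly orthogonal to $M$ if and only if $Z$ satisfies \eqref{eq:Z}. The
right-hand side of \eqref{eq:Z} is linear in $\varphi$ and bounded by
$\|\eta\|_{L^2}\|\varphi\|_0$. By the Riesz representation theorem there is
exactly one such $Z\in\MH$.
\end{proof}

\noindent
The only estimate we need says that the solution after time $t$ is controlled by
the driver after time $t$.

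\begin{proposition}\label{prop:tail}
Let Assumption~\ref{ass:bracket} hold. For $g,g'\in\MF$ and $t\in[0,T]$, put
$h:=g-g'$, $\delta Y:=Y^g-Y^{g'}$, $\delta Z:=Z^g-Z^{g'}$ and
$X_t:=\int_t^T|h_s|\ud\QM_s$. Then
\[
\|\delta Y_-\|_t\le2\sqrt{\rho(T)}\,\|X_t\|_{L^2}
\qquad\text{and}\qquad
\|\delta Z\|_t\le\|X_t\|_{L^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Y}, $|\delta Y_s|\le\E[X_t|\F_s]$ for $s\in[t,T]$. Since
$\QM_T-\QM_t\le\rho(T)$, the first bound follows from Doob's inequality.

For the second, take $\varphi=\delta Z\,\I_{(t,T]}\in\MH$ in \eqref{eq:Z}, for
$g$ and for $g'$, and subtract. The $\F_t$-measurable variable
$\int_0^th_s\ud\QM_s$ is orthogonal to $\int_t^T\delta Z_s\ud M_s$, so
\[
\|\delta Z\|_t^2=\E\Big[\int_t^Th_s\ud\QM_s\int_t^T\delta Z_s\ud M_s\Big]
\le\|X_t\|_{L^2}\,\|\delta Z\|_t.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~2.12]{ccr2}}]\label{th:main}
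Under Assumptions~\ref{ass:driver} and~\ref{ass:bracket}, the BSDE
\eqref{eq:bsde} has one and only one solution under partial information.
\end{theorem}

\begin{proof}
By Assumption~\ref{ass:driver} and the boundedness of $\QM$, we have
$f(\cdot,Y_-,Z)\in\MF$ whenever $(Y,Z)\in\SF\times\MH$. Hence
\[
\Phi(g):=f(\cdot,Y^g_-,Z^g)
\]
maps $\MF$ into itself, and by Lemma~\ref{lem:frozen} the solutions of
\eqref{eq:bsde} are exactly the triplets $(Y^g,Z^g,O^g)$ with $\Phi(g)=g$. By
Banach's fixed point theorem, it suffices to show that for some $\beta>0$ the
map $\Phi$ is a contraction for the norm
\[
\|h\|_*:=\sup_{0\le t\le T}e^{\beta t}\|h\|_t,
\]
which is complete because $\|h\|_0\le\|h\|_*\le e^{\beta T}\|h\|_0$.

In the notation of Proposition~\ref{prop:tail}, and with
$L:=K(1+2\sqrt{\rho(T)})$, the Lipschitz condition gives
$\|\Phi(g)-\Phi(g')\|_t\le L\|X_t\|_{L^2}$. Let $r\in(0,T]$. Split the integral
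$X_t$ at $u:=(t+r)\wedge T$ and apply \eqref{eq:cs} to both parts. Since either
$u=t+r$ or $\|h\|_u=0$,
\[
\|X_t\|_{L^2}\le\sqrt{\rho(r)}\,\|h\|_t+\sqrt{\rho(T)}\,\|h\|_u
\le\big(\sqrt{\rho(r)}+\sqrt{\rho(T)}\,e^{-\beta r}\big)e^{-\beta t}\|h\|_*.
\]
Therefore
\[
\|\Phi(g)-\Phi(g')\|_*\le
L\big(\sqrt{\rho(r)}+\sqrt{\rho(T)}\,e^{-\beta r}\big)\|g-g'\|_*.
\]
The constant is less than $1$ if we choose first $r$ small and then $\beta$
large.
\end{proof}

\begin{remark}
The condition $\rho(0^+)=0$ served only to find $r\in(0,T]$ with
$L\sqrt{\rho(r)}<1$. The proof is valid whenever such an $r$ exists, which
allows $\QM$ to have small jumps.
\end{remark}

\subsection{The role of the deterministic modulus}

Under full information a continuous and bounded bracket is enough, and the usual
proof applies It\^o's formula to $e^{\beta\QM}|\delta Y|^2$;
see~\cite{ekh97,pps18}. Under partial information this weight need not be
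$\bH$-predictable, so weak orthogonality does not remove the cross term between
$\delta Z$ and $\delta O$. The obstacle is real: Theorem~\ref{th:main} is false
if $\QM$ is only assumed continuous and bounded.

\begin{example}\label{ex:counter}
Let $T=1$. Let $W$ be a Brownian motion and $\nu$ an independent random variable
with $\bP(\nu=n)=p_n:=2^{-n-1}$ for $n\ge0$. Let $\bF$ be the usual augmentation
of the filtration $\sigma(\nu,W_s:s\le t)$, and let each $\cH_t$ be generated by
the null sets. The elements of $\MH$ are then deterministic functions. For
$n\ge1$ put $I_n:=(1-2^{1-n},1-2^{-n}]$ and let $G_n:=2^{n/2}\int_{I_n}\ud W_s$,
a standard Gaussian variable. With $c:=3\sqrt{\pi/2}$, define
\begin{align*}
M_t&:=\sum_{n\ge1}\I_{\{n-1\le\nu\le n\}}\,2^{n/2}\int_0^t\I_{I_n}(s)\ud W_s,\\
\gamma_t&:=c\sum_{n\ge1}\I_{\{\nu=n\}}\operatorname{sign}(G_n)\,\I_{I_{n+1}}(t).
\end{align*}
Then $\QM$ is continuous, $\QM_1\le2$, and $\gamma$ is bounded and
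$\bF$-predictable. Take $\xi=0$ and $f(t,y,z)=\gamma_tz$, so that
Assumption~\ref{ass:driver} holds and $(0,0,0)$ is a solution.

Now apply Lemma~\ref{lem:frozen} with $g=\gamma$, for which
$\eta=c\operatorname{sign}(G_\nu)$ on $\{\nu\ge1\}$ and $\eta=0$ on $\{\nu=0\}$.
Let $\varphi\in\MH$ and $a_n:=2^n\int_{I_n}\varphi_s\ud s$. Given $\nu=n\ge1$,
the integral $\int_0^1\varphi_s\ud M_s$ is the sum of $a_nG_n$ and a centred
Gaussian variable independent of $G_n$. As $c\,\E|G_n|=3$ and $p_{n-1}=2p_n$,
\[
\E\Big[\eta\int_0^1\varphi_s\ud M_s\Big]=3\sum_{n\ge1}p_na_n
=\sum_{n\ge1}(p_{n-1}+p_n)a_n=\E\int_0^1\varphi_s\ud\QM_s.
\]
By \eqref{eq:Z}, $Z^\gamma=1$. Thus $f(\cdot,Y^\gamma_-,Z^\gamma)=\gamma$, and
$(Y^\gamma,1,O^\gamma)$ is a second solution.
\end{example}

\section{The F\"ollmer--Schweizer decomposition under restricted information}
\label{sec:fs}

\noindent
Consider a discounted price process $S=S_0+M+\int_0^\cdot\alpha_s\ud\QM_s$, where
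$\alpha$ is bounded and $\bF$-predictable. In \cite[Section~3]{ccr2}, locally
risk-minimizing strategies based on $\bH$ are read off from the following
decomposition, whose existence is Proposition~3.3 there.

\begin{proposition}\label{prop:fs}
Under Assumption~\ref{ass:bracket}, each $\xi\in L^2$ can be written in exactly
one way as
\[
\xi=U_0+\int_0^T\theta_s\ud S_s+O_T,
\]
with $U_0\in L^2(\Omega,\F_0,\bP)$, $\theta\in\MH$, and $O\in\LF$ weakly
orthogonal to $M$.
\end{proposition}

\begin{proof}
Take $f(t,y,z)=-\alpha_tz$. A solution $(Y,Z,O)$ of \eqref{eq:bsde} gives a
decomposition with $U_0=Y_0$ and $\theta=Z$. Conversely, given a decomposition,
the process $Y:=U_0+\int_0^\cdot\theta\ud S+O$ lies in $\SF$ by Doob's inequality
and \eqref{eq:cs}, and $(Y,\theta,O)$ is a solution. Now apply
Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
Under full information it suffices that $\int_0^T\alpha_s^2\ud\QM_s$ be bounded,
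by Monat and Stricker~\cite{ms95}. Example~\ref{ex:counter}, with
$\alpha=-\gamma$ and $\xi=0$, shows that this condition does not give uniqueness
under partial information.
\end{remark}

\end{document}
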